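\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}^{d-1}}
\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\sN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Limit theorems for the Hausdorff distance between an arbitrary
convex body and a random polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the convex hull of $n$ uniform points in a convex body in
$\R^d$, $d\geq2$, with no assumption on the boundary. We find the exact
order of the Hausdorff distance between the hull and the body, and give a
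necessary and sufficient condition for this distance to obey a law of
large numbers. Under this condition we determine its asymptotic
distribution and show that the possible limit laws are exactly the
distribution functions $G$ with completely monotone $-\log G$. The method
also gives the probability that the hull of a log-concave sample contains
a given convex set, and a Gumbel law for the largest empty half-space that
holds uniformly over all log-concave distributions.

\noindent AMS 60D05; 52A22; 60G55; 60G70
\end{abstract}

\section{Introduction}

Let $P_n$ be the convex hull of $n$ independent uniform points in a convex
body $K\subset\R^d$, $d\geq2$. Several basic theorems on the volume of
this \emph{random polytope} hold for every $K$. B\'ar\'any and Larman
\cite{BL} expressed the order of the missed volume through the volumes of
caps of $K$, and Pardon \cite{Par} proved a central limit theorem for all
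planar bodies.

The theory of extremal characteristics is much less complete. Mayer and
Molchanov \cite{MM} divide them into two kinds. \emph{Best case}
characteristics, such as the diameter of $P_n$, are determined by a few
exceptionally well placed points. The limit law of the diameter was found
in \cite{MM} for the ball and is now known for ellipsoids, see \cite{HJ}.
The main \emph{worst case} characteristic is the Hausdorff distance
\[
 \rho_n=\max_{u\in\Sphere}\bigl(h(K,u)-h(P_n,u)\bigr),
\]
where $h$ denotes the support function. The event $\rho_n\leq\eps$ says
that each of a continuum of overlapping caps contains a sample point.

D\"umbgen and Walther \cite{DW} showed that
$\rho_n=O((n^{-1}\log n)^{1/d})$, and that the exponent improves to
$2/(d+1)$ for smooth bodies, see also \cite{Bru}. For polytopes the order
is $n^{-1/d}$, see \cite{Bar}. Br\"aker, Hsing and Bingham \cite{BHB}
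obtained a Gumbel limit for smooth planar bodies and a limit of a
different kind for polygons. Calka and Yukich \cite{CY} established the
Gumbel limit, with an explicit extremal index, for smooth bodies in all
dimensions. Points sampled from the boundary are treated in
\cite{PSSW,Son}. All these limit theorems concern smooth bodies or
polygons, where the shape of a small cap is known in advance.

Here we treat arbitrary convex bodies. It is convenient to begin with a
probability measure $\mu$ on $\R^d$ that has a log-concave density $f$.
For a closed half-space $H$ with $0<\mu(H)<1$, let $A(H)$ be the integral
of $f$ over the hyperplane $\partial H$. Let $\Delta$ be the simplex
spanned by independent points $Y_1,\dots,Y_d$ with density $f/A(H)$ on
$\partial H$, and put
\begin{equation}\label{eq:z}
 z(H)=\frac1d\,A(H)^{d-1}\,\E\bigl(|\Delta|\,\Ind_{\E Y_1\in\Delta}\bigr),
\end{equation}
where $|\Delta|$ is the $(d-1)$-volume. Put $z(H)=0$ if
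$\mu(H)\in\{0,1\}$.

If $\mu$ is uniform on $K$, define
$H_{u,\eps}=\{x:\langle x,u\rangle\geq h(K,u)-\eps\}$ and let
$v(u,\eps)=\mu(H_{u,\eps})$ be the relative volume of the cap of height
$\eps$. Set
\[
 \tau_n(\eps)=n\min_u v(u,\eps),\qquad
 \lambda_n(\eps)=n^{d-1}\int_{\Sphere}z(H_{u,\eps})\,e^{-nv(u,\eps)}\,du,
\]
and let $\eps_n$ be the unique root of the equation
\begin{equation}\label{eq:root}
 \int_{\Sphere}e^{-nv(u,\eps)}\,du=n\eps^d .
\end{equation}

\begin{theorem}\label{th:main}
For every convex body $K\subset\R^d$, $d\geq2$, there are positive
constants $c,C,\eps_0$ such that the following statements hold.
\begin{enumerate}
\item[(i)] For all $n\geq1$ and $0<\eps\leq\eps_0$,
\[
 \bigl|\Prob{\rho_n\leq\eps}-e^{-\lambda_n(\eps)}\bigr|
 \leq C\tau_n(\eps)^{-1/9}.
\]
\item[(ii)] The sequences $\rho_n/\eps_n$ and $\eps_n/\rho_n$ are tight,
and
\[
 c\,(n^{-1}\log n)^{2/(d+1)}\leq\eps_n\leq Cn^{-1/d}.
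\]
\item[(iii)] There are constants $b_n$ with $\rho_n/b_n\to1$ in
probability if and only if
\begin{equation}\label{eq:lln}
 \tau_n(\eps_n)\to\infty .
\end{equation}
In this case $b_n\sim\eps_n$, and the error in (i) tends to zero uniformly
over $\eps\in[\eps_n/2,\eps_0]$.
\end{enumerate}
\end{theorem}

Thus the asymptotic distribution of $\rho_n$ is given by one explicit
integral whenever $\rho_n$ obeys a law of large numbers. This leads to an
extremal types theorem.

\begin{theorem}\label{th:types}
Fix $d\geq2$. Let $G$ be a non-degenerate distribution function and
$x_0=\inf\{x:G(x)>0\}\geq-\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some convex body in $\R^d$ satisfying \eqref{eq:lln} and
some $a_n>0$, $b_n$, the whole sequence $(\rho_n-b_n)/a_n$ converges in
distribution to $G$.
\item[(b)] The function $-\log G$ is completely monotone on
$(x_0,\infty)$.
\end{enumerate}
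\end{theorem}

Besides the Gumbel law, the exponential law and all Fr\'echet laws
therefore occur, while the normal law and laws bounded above do not. If
\eqref{eq:lln} fails, as it does for polytopes, the limit can depend on the
local shape of $K$, see \cite{BHB}. In that case Theorem~\ref{th:main}
gives the order of $\rho_n$, but we do not classify the limit laws.

The approximation in Theorem~\ref{th:main}(i) has an affine invariant
counterpart. In the next two theorems $P_n$ is the convex hull of $n$
independent points with a log-concave distribution $\mu$.

\begin{theorem}\label{th:contain}
Let $L\subset\R^d$ be a non-empty compact convex set,
$H_u=\{x:\langle x,u\rangle\geq h(L,u)\}$ and $\tau=n\min_u\mu(H_u)>0$.
Then
\[
 \Bigl|\Prob{L\subset P_n}-\exp\Bigl\{-n^{d-1}\int_{\Sphere}
 z(H_u)e^{-n\mu(H_u)}du\Bigr\}\Bigr|\leq C\tau^{-1/9},
\]
where $C$ depends only on $d$.
\end{theorem}

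Let $V_n$ be the supremum of $\mu(H)$ over all half-spaces that miss the
sample. For $0<v\leq1/4$ let $H_u^v$ be the half-space
$\{x:\langle x,u\rangle\geq t\}$ of measure $v$, and put
$\Theta(v)=v^{1-d}\int_{\Sphere}z(H_u^v)\,du$.

\begin{theorem}\label{th:gumbel}
For all $n$ exceeding a constant that depends only on $d$, the equation
$b^{d-1}\Theta(b/n)=e^b$ has a root $b_n=b_n(\mu)$ in $[1,n/4]$. For any
choice of these roots,
\[
 \lim_{n\to\infty}\ \sup_\mu\ \sup_{x\in\R}\
 \bigl|\Prob{nV_n-b_n\leq x}-\exp\{-e^{-x}\}\bigr|=0,
\]
where $\mu$ ranges over all distributions on $\R^d$ with a log-concave
density.
\end{theorem}

So if the worst missed cap is measured by its volume instead of its
height, the limit is Gumbel for every convex body, polytopes included.
Earlier results on such containment events give bounds on their
probabilities, see \cite{BD,Fre} for floating bodies and \cite{HLO} for
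single points.

The proofs make Aldous's Poisson clumping heuristic \cite{Ald} rigorous
for this problem. Each small half-space is examined in its own affine
coordinates, in the spirit of \cite{BL,Par}; see \cite{Paf} for related
estimates for log-concave measures. Convexity of the support function
replaces smoothness of the boundary: it forces the hyperplanes that matter
to turn, to first order, about the centroids of their sections. The normals
of empty half-spaces through a fixed point form a single convex clump,
which we count by its lowest vertex. This way of counting, and the
constant \eqref{eq:z}, are close to those in Janson's theory of random
coverings \cite{Jan}. Dependence between clumps is controlled by Newman's
covariance argument for associated variables \cite{New}.

Section~\ref{sec:poisson} proves a general approximation theorem for
Poisson processes, and Section~\ref{sec:depois} transfers it to samples of
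fixed size. Sections~\ref{sec:logconcave} and~\ref{sec:uniform} apply it
to log-concave and to uniform distributions. Section~\ref{sec:examples}
contains examples, the last of which completes the proof of
Theorem~\ref{th:types}.

\bigskip

The ball of radius $r$ about the origin is $B_r$, the volume of the
$k$-dimensional unit ball is $\omega_k$, and $du$ is the surface measure
on $\Sphere$. We write $|K|$ for volume and $\pos$ for the positive hull.
The letters $c,C$ denote positive constants that may change between
occurrences and depend only on $d$ unless stated otherwise. The relation
$a\asymp b$ means $ca\leq b\leq Ca$.

\section{Empty half-spaces for Poisson processes}\label{sec:poisson}

Let $\Pi$ be a Poisson process with intensity measure $n\mu$, where $n>0$
is real and $\mu$ has a log-concave density. Recall that an isotropic
log-concave density is at least $c$ on $B_c$ and at most $C$ everywhere
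\cite[Th.~5.14]{LV}. By log-concavity it is then at most $Ce^{-c\|x\|}$.

\begin{lemma}\label{le:normal}
Let $H$ be a half-space with $0<\mu(H)\leq1/3$. There are affine
coordinates $x=(y,t)\in\R^{d-1}\times\R$ in which $H=\{t\geq0\}$ and the
density $p$ of $\mu/\mu(H)$ has the following properties. The function
$p(\cdot,0)$ is a probability density with mean zero, and
\begin{equation}\label{eq:normal}
 p\geq c\ \text{ on }B_c,\qquad
 p(x)\leq C\exp\{-c\|x\|+C\max(-t,0)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H'\supset H$ be the half-space of measure $2\mu(H)$. Choose
coordinates in which $\mu(\cdot\,|H')$ is isotropic, $H=\{t\geq t_0\}$
and $H'=\{t\geq t_1\}$. Then $t_1\leq-c$, $p\geq c$ on $B_c$, and
$p\leq Ce^{-c\|x\|}$ on $H'$. For $x\notin H'$ put $\theta=t/t_1$.
Log-concavity gives
\[
 p(x)\leq p(0)\bigl(p(x/\theta)/p(0)\bigr)^\theta\leq Ce^{-c\|x\|+C|t|}.
\]
Under $\mu(\cdot\,|H')$ the coordinate $t$ has median $t_0$ and a bounded
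density. So $\{t\geq t_0+c\}$ and $\{t\leq t_0-c\}$ both have conditional
measure at least $1/4$, and they contain points $x_+$ and $x_-$ with
$\|x_\pm\|\leq C$ and $p(x_\pm)\geq c$. Hence $p\geq c$ on the convex hull
of $B_c$, $x_+$ and $x_-$, which contains a ball of radius $c$ centred on
$\partial H$.

It follows that $p(\cdot,t_0)$ has mass $\asymp1$, a bounded centroid
$y_0$, and a covariance matrix with eigenvalues $\asymp1$. It is therefore
at least $c$ on a $(d-1)$-ball of radius $c$ about $y_0$. Taking the convex
hull of this ball with $x_\pm$ shows that $p\geq c$ on a $d$-ball of
radius $c$ about $(y_0,t_0)$. Move the origin to this point and rescale
$t$.
\end{proof}

Fix such \emph{normal coordinates} for each $H$, and write
\[
 H(w,s)=\{t\geq s+\langle w,y\rangle\},\qquad
 p_{w,s}(y)=p(y,s+\langle w,y\rangle)
\]
for $w\in\R^{d-1}$ and $s\in\R$. For functions $\phi,\chi$ on $\R^{d-1}$
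let
\[
 Z(\phi,\chi)=\frac1{(d-1)!}\int|\det(y_1,\dots,y_{d-1})|\,
 \Ind_{-y_d\in\pos(y_1,\dots,y_{d-1})}\,\chi(y_d)\prod_{i<d}\phi(y_i)\,
 dy_1\cdots dy_d .
\]
Let $\zeta(w,s)=Z(\phi,\phi/\!\int\phi)$, where $\phi$ is the translate of
$p_{w,s}$ with centroid zero. Splitting $\Delta$ into $d$ simplices with a
common vertex at the centroid shows that $\zeta(w,s)$ is the expression
\eqref{eq:z} computed for the function $p_{w,s}$.

Let $J$ be the absolute Jacobian of the map from the original to the
normal coordinates. Let $N(w)$ be the gradient of $t-\langle w,y\rangle$
in the original coordinates, and $u(w)=N(w)/\|N(w)\|$. The map
$x\mapsto y$ multiplies $(d-1)$-volumes in $\partial H(w,s)$ by
$J/\|N(w)\|$, and it carries the measure with density $f$ on this
hyperplane to $\mu(H)\|N(w)\|p_{w,s}(y)\,dy$. Thus
\begin{equation}\label{eq:change}
 z(H(w,s))=\mu(H)^{d-1}\frac{\|N(w)\|^d}{J}\,\zeta(w,s),\qquad
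 du=\frac{J}{\|N(w)\|^d}\,dw .
\end{equation}
This computation is valid in any affine coordinates. So for any family of
half-spaces $H_u=\{x:\langle x,u\rangle\geq g(u)\}$ the measure
$z(H_u)\,du$ is affine invariant. For isotropic $\mu$ we have
$z(H)\leq(2\int_{\partial H}\|x\|f)^{d-1}\leq C$. Hence, for all $\mu$
and $g$,
\begin{equation}\label{eq:total}
 \int_{\Sphere}z(H_u)\,du\leq C.
\end{equation}

\begin{lemma}\label{le:chart}
There is $c_0>0$, depending only on $d$, such that the following holds
when $\delta=\|w\|+|s|\leq c_0$ and $\|w'\|+|s'|\leq c_0$.
\begin{enumerate}
\item[(a)] $\mu(H(w,s)\triangle H(w',s'))\asymp\mu(H)(\|w-w'\|+|s-s'|)$.
The set $D_\delta=\{|t|\leq\delta(1+\|y\|)\}$ has measure at most
$C\delta\mu(H)$. Every half-space $H'$ with
$\mu(H\triangle H')\leq c\mu(H)$ is one of these $H(w,s)$.
\item[(b)] $\mu(H(w,s))=\mu(H)(1-s+O(\delta^{3/2}))$.
\item[(c)] $\int p_{w,s}=1+O(\sqrt\delta)$. Both $\zeta(w,s)$ and
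$Z(p_{w,s},p_{0,0})$ equal $\zeta(0,0)(1+O(\sqrt\delta))$, and
$\zeta(w,s)\asymp1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c_0$ is small, then $p\leq Ce^{-c\|x\|}$ on $H\cup D_{4c_0}$.
Integration, first in $t$, gives the upper bounds in (a). The lower bound
and the last claim of (a) follow by restricting the symmetric differences
to $B_c$, where $p\geq c$.

Let $\theta\leq1/2$ and let $a\in\R^d$ satisfy $\|a\|\leq c\theta$. The
point $(y,0)+a$ is a convex combination of $(y/(1-\theta),0)$ and
$a/\theta$, while $(y/(1+\theta),0)$ is a convex combination of $(y,0)+a$
and $-a/\theta$. Since $p(\pm a/\theta)\geq c$ and $p(\cdot,0)\leq C$,
\[
 e^{-C\theta}p\Bigl(\frac y{1-\theta},0\Bigr)\leq p((y,0)+a)
 \leq e^{C\theta}p\Bigl(\frac y{1+\theta},0\Bigr).
\]
The integrals of the two bounds against $(1+\|y\|)\,dy$ differ by
$O(\theta)$. Take for $\theta$ a large multiple of $\sqrt\delta$, and use
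\eqref{eq:normal} for $\|y\|>\delta^{-1/2}$. For any fixed $C'$ this gives
\begin{equation}\label{eq:L1}
 \int(1+\|y\|)\sup|p(y+y',t)-p(y,0)|\,dy=O(\sqrt\delta),
\end{equation}
where the supremum is over $\|y'\|\leq C'\sqrt\delta$ and
$|t|\leq2\delta(1+\|y\|)$. As $p(\cdot,0)$ has mass one and mean zero,
\[
 1-\frac{\mu(H(w,s))}{\mu(H)}
 =\int\!\!\int_0^{s+\langle w,y\rangle}p(y,t)\,dt\,dy=s+O(\delta^{3/2}),
\]
which is (b). By \eqref{eq:L1}, $p_{w,s}$ has mass $1+O(\sqrt\delta)$ and
centroid $O(\sqrt\delta)$. By \eqref{eq:L1} again, both $p_{w,s}$ and its
centred translate are within $O(\sqrt\delta)$ of $p_{0,0}$ in
$L^1((1+\|y\|)dy)$. Now (c) follows from $|\det|\leq\prod\|y_i\|$, since
$\zeta(0,0)\asymp1$ by \eqref{eq:normal}.
\end{proof}

Put $T(H)=n\mu(H)$, $\hat H=H\cup D_{c_0}$, and
\[
 \dist(H,H')=n\mu(H\triangle H').
\]
Lemma~\ref{le:chart}(a) has two immediate consequences. First, if
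$0<r\leq k\leq cT(H)$, then
\begin{equation}\label{eq:pack}
 \text{an $r$-separated family has at most $C(k/r)^d$ members within
 distance $k$ of $H$.}
\end{equation}
Second, let $F(H)$ be the event that some half-space within distance $1$
of $H$ has no point of $\Pi$ in its interior. If $T(H)$ is large, all these
interiors contain $H\setminus D_{C/T(H)}$. Since
$2n\mu(H\cup H')=T(H)+T(H')+\dist(H,H')$, we get, for large $T(H)$ and
$T(H')$,
\begin{equation}\label{eq:pair}
\begin{split}
 \PP(F(H))&\leq Ce^{-T(H)},\\
 \PP(F(H)\cap F(H'))&\leq Ce^{-(T(H)+T(H')+\dist(H,H'))/2}.
\end{split}
\end{equation}

A cap of a non-smooth body can meet a great many other caps. The next
lemma shows that few of these intersections are substantial.

\begin{lemma}\label{le:count}
Let $k\geq1$, and let all half-spaces below have measure in $(0,1/3]$.
\begin{enumerate}
\item[(a)] If $\mu(\hat H\cap\hat H')\geq k^{-2}\max(\mu(H),\mu(H'))$,
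then the affine maps between the normal coordinates of $H$ and $H'$ have
coefficients bounded by $Ck^{d+3}$.
\item[(b)] If $T(H)\geq\tau\geq1$, then a $1$-separated family has at most
$Ck^C$ members $H'$ with $\dist(H,H')\leq k$ and
$n\mu(\hat H\cap\hat H')\geq1/\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Denote the two systems of coordinates by $x$ and $x'$. By
\eqref{eq:normal}, the part of $\hat H\cap\hat H'$ where
$\|x\|,\|x'\|\leq Ck$ carries at least half of its $\mu$-measure. This part
has Lebesgue measure at least $ck^{-2}$ in either system. An affine
function that is bounded by $Ck$ on it confines it to a slab, and so has
gradient at most $Ck^{d+2}$ and constant term at most $Ck^{d+3}$.

(b) By \eqref{eq:pack} we may assume that $k>cT(H)$. Then $\tau$, $T(H)$
and $T(H')$ are at most $Ck$, so (a) applies with a bound $M=Ck^{d+3}$.
Represent each $H'$ by the coefficient vector in $[-M,M]^{d+1}$ of its
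last coordinate $t'$, viewed as a function of $x$. If the vectors of $H'$
and $H''$ differ by at most $\eta=c/(Mk)$, then $t''-t'$, viewed as a
function of $x'$, has coefficients at most $CM\eta$. By
Lemma~\ref{le:chart}(a), $\dist(H',H'')\leq CM\eta k<1$. So there are at
most $(CM^2k)^{d+1}$ members.
\end{proof}

Now fix a continuous function $g$ on $\Sphere$ and consider the
half-spaces $H_u=\{x:\langle x,u\rangle\geq g(u)\}$. Write $T(u)=T(H_u)$
and $\dist(u,u')=\dist(H_u,H_{u'})$, and let $B(u,k)\subset\Sphere$ be the
closed ball for this distance. Define
\[
 \tau=\min_uT(u),\qquad
 \lambda(Q)=n^{d-1}\int_Qz(H_u)e^{-T(u)}du,\qquad
 U=\{u:\Pi\cap H_u=\emptyset\}.
\]
We abbreviate $\lambda(\Sphere)$ to $\lambda$ and assume that $\tau>0$. In
the normal coordinates of $H_u$, the half-space $H_{u(w)}$ equals
$H(w,s(w))$ for a continuous function $s$ with $s(0)=0$. Our only
assumption is that $s$ is almost convex.

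\begin{description}
\item[(C)] There is $\Gamma\geq1$ such that, for each $u$ with
$\mu(H_u)\leq1/4$, some convex function $\psi$ satisfies
$|s(w)-\psi(w)|\leq\Gamma\|w\|^{3/2}$ for $\|w\|\leq1/\Gamma$.
\end{description}

In the rest of this section (C) is in force, constants may depend on
$\Gamma$, and $\tau$ exceeds a large constant. Set
\[
 r=\tau^{1/8},\qquad \ell=(\log\tau)^2,\qquad
 Q^\ell=\bigcup_{u\in Q}B(u,\ell).
\]
Call $u$ \emph{good} if $\mu(H_u)\leq1/4$ and $T(u')\geq T(u)-T(u)^{1/4}$
for all $u'\in B(u,T(u)^{2/3})$.

\begin{lemma}\label{le:local}
Let $u$ be good and $T=T(u)$. Then $|T(u')-T|\leq1$ on $B(u,5r)$, and
$\lambda(B(u,k))\asymp k^{d-1}e^{-T}$ for $1\leq k\leq5r$. For every Borel
set $Q\subset B(u,4r)$,
\[
 (1-C/r)\lambda(Q)\leq\Prob{U\cap Q\neq\emptyset}
 \leq(1+C/r)\lambda(Q^\ell)+e^{-T}/\tau .
\]
\end{lemma}

\begin{proof}
Use the normal coordinates of $H_u$ and identify $w$ with $u(w)$. We claim
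that $s(w)\leq C_1T^{-3/4}$ for $\|w\|\leq T^{-1/2}$, if $C_1$ is a large
constant. Otherwise, by continuity, equality holds at some such $w$.
Lemma~\ref{le:chart} then gives $\dist(u,u(w))\leq C\sqrt T$ and
$T(u(w))\leq T-(C_1-C)T^{1/4}$, which is impossible for good $u$.

So $\psi\leq CT^{-3/4}$ on this ball. As $\psi$ is convex and $\psi(0)=0$,
we have $|\psi(w)|\leq CT^{-1/4}\|w\|$ there, and hence
\[
 |s(w)|\leq CT^{-1/4}\|w\|,\qquad\|w\|\leq T^{-1/2}.
\]
By Lemma~\ref{le:chart}(a), $B(u,5r)$ lies in a ball
$E=\{\|w\|\leq Cr/T\}$. Since $T\geq r^8$, we have
$|s(w)|<\sigma=C/(rT)$ on $2E$. For $w\in2E$ and $|s|\leq\sigma$,
Lemma~\ref{le:chart} shows that $T(H(w,s))=T+O(1/r)$, and that
$\zeta(w,s)$ and $Z(p_{w,s},p_{0,0})$ equal $\zeta(0,0)(1+O(1/r))$. By
\eqref{eq:change},
\begin{equation}\label{eq:density}
 \lambda(dw)=(1+O(1/r))\,\zeta(0,0)\,T^{d-1}e^{-T}dw\quad\text{on }2E.
\end{equation}
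Also $cT\|w-w'\|\leq\dist(u(w),u(w'))\leq CT\|w-w'\|+C/r$ on $2E$. This
proves the first two claims.

For $s=\pm\sigma$ consider the convex polyhedron
\[
 W_s=\{w:\ \langle w,y\rangle\geq t-s\ \text{ for all }(y,t)\in\Pi\},
\]
which consists of those $w$ for which $H(w,s)$ has no point of $\Pi$ in its
interior. Within $2E$ we have $W_{-\sigma}\subset U\subset W_\sigma$.

Let $Y$ have density $p_{0,0}$ and be independent of $\Pi$. Call
$w\in W_s$ a \emph{lowest vertex} if $\partial H(w,s)$ contains points
$(y_i,t_i)\in\Pi$, $i=1,\dots,d-1$, such that $-Y$ is interior to
$\pos(y_1,\dots,y_{d-1})$. Such a $w$ is the unique minimiser of
$\langle\cdot,-Y\rangle$ on $W_s$. Almost surely no hyperplane through
$(0,s)$ contains $d$ points of $\Pi$. So almost surely at most one set of
$d-1$ points defines a lowest vertex, and exactly one does if $W_s$ is
non-empty and bounded. The intensity of $\Pi$ is $Tp$. Apply the
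multivariate Mecke formula \cite[Th.~4.4]{LP} and substitute
$t_i=s+\langle w,y_i\rangle$, with Jacobian $|\det(y_1,\dots,y_{d-1})|$.
The probability that there is a lowest vertex in $Q'\subset2E$ is then
\[
 T^{d-1}\int_{Q'}Z(p_{w,s},p_{0,0})\,e^{-T(H(w,s))}dw
 =(1+O(1/r))\lambda(Q'),
\]
by \eqref{eq:density}. With $s=-\sigma$ this gives the lower bound.

If $U$ meets $Q$, then $W_\sigma$ contains some $w\in Q$. If $W_\sigma$
lies within Euclidean distance $c\ell/T$ of $w$, its lowest vertex belongs
to $Q^\ell$. Otherwise, by convexity, $W_\sigma$ contains a point $w'$ with
$\|w-w'\|=c\ell/T$. The half-spaces $H(w,\sigma)$, $w\in2E$, are covered
by $Cr^{d-1}$ balls of radius $1$. By \eqref{eq:pair}, the second
alternative has probability at most
$Cr^{2d}e^{-T-c\ell}\leq e^{-T}/\tau$.
\end{proof}

\begin{theorem}\label{th:poisson}
If (C) holds, then $|\Prob{U=\emptyset}-e^{-\lambda}|\leq C\tau^{-1/9}$,
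where $C$ depends only on $d$ and $\Gamma$.
\end{theorem}

\begin{proof}
We may assume that $\tau$ is large. Note that $n\geq\tau$.

\emph{Large half-spaces.} Let $S=\{u:\mu(H_u)\leq1/4\}$. By
\eqref{eq:total}, $\lambda(\Sphere\setminus S)\leq Cn^{d-1}e^{-n/4}\leq
1/\tau$. Put $\mu$ in isotropic position and divide a large fixed cube into
a fixed number of small cubes. Each half-space of measure above $1/4$
contains one of them that has measure at least $c$. Hence
$\Prob{U\not\subset S}\leq Ce^{-cn}\leq1/\tau$.

\emph{Directions that are not good.} Let $\sN$ be a maximal $1$-separated
subset of $S$. Let $\sN'$ consist of those $u\in\sN$ for which $B(u,1)$
contains no good direction. Denote by $M$ and $M'$ the sums of $e^{-T(u)}$
over $\sN$ and $\sN'$.

A direction $u\in\sN'$ is not good, so there is $u^*\in\sN$ with
\[
 \dist(u,u^*)\leq T(u)^{2/3}+1,\qquad T(u^*)\leq T(u)-T(u)^{1/4}+1 .
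\]
Then $e^{-T(u)}\leq\exp\{1-T(u^*)^{1/4}\}e^{-T(u^*)}$. By
\eqref{eq:pack}, each $u^*$ arises from at most $CT(u^*)^d$ directions
$u$. Therefore $M'\leq M/\tau$.

For $u\in\sN\setminus\sN'$, Lemma~\ref{le:local} gives
$\lambda(B(u,2))\geq ce^{-T(u)}$, and these balls have bounded overlap by
\eqref{eq:pack}. Hence $M\leq C\lambda$ and $M'\leq C\lambda/\tau$. By
\eqref{eq:change} and Lemma~\ref{le:chart}, $\lambda(B(u,1))\leq
Ce^{-T(u)}$ for all $u\in S$. Together with \eqref{eq:pair}, this shows
that $\bigcup_{u\in\sN'}B(u,1)$ has $\lambda$-measure at most
$C\lambda/\tau$ and meets $U$ with probability at most $C\lambda/\tau$.

\emph{Separated cells.} Let $u_1,\dots,u_m$ be a maximal $r$-separated set
of good directions. The balls $B(u_i,2r)$ cover all directions not yet
dealt with. The balls $B(u_i,4r)$ have bounded overlap, so that
$\sum_ie^{-T(u_i)}\leq C\lambda$. Averaging over $R\in[2r,3r]$, we find
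$R$ for which the shells $S_i(k)=\{u:|\dist(u,u_i)-R|\leq k\}$ satisfy
$\sum_i\lambda(S_i(2\ell))\leq C\lambda\ell/r$. Put
\[
 Q_i=B(u_i,R-\ell)\setminus\bigcup_{j<i}B(u_j,R+\ell),\qquad
 E_i=\{U\cap Q_i\neq\emptyset\}.
\]
Points of different cells $Q_i$ are more than $2\ell$ apart, so the sets
$Q_i^\ell$ are disjoint. The cells and the shells $S_i(\ell)$ cover
$\bigcup_iB(u_i,R)$. Lemma~\ref{le:local}, applied to the cells and the
shells, gives
\begin{equation}\label{eq:first}
 \Bigl|\sum_i\PP(E_i)-\lambda\Bigr|
 +\Bigl|\PP\Bigl(\bigcap_iE_i^c\Bigr)-\Prob{U=\emptyset}\Bigr|
 \leq\frac{C\lambda\ell}r+\frac2\tau .
\end{equation}

\emph{Covariances.} The event $E_i$ is decreasing in $\Pi$ and depends only
on $\Pi\cap\hat H_{u_i}$. For $i\neq j$ let
$O=\hat H_{u_i}\cap\hat H_{u_j}$.

Suppose first that $n\mu(O)<1/\tau$. Let $E_i',E_j'$ be the events
$E_i,E_j$ for the process $\Pi\setminus O$. They are independent, and
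$E_i'\cap\{\Pi\cap O=\emptyset\}\subset E_i\subset E_i'$, and likewise for
$j$. So $\PP(E_i\cap E_j)\leq e^{2/\tau}\PP(E_i)\PP(E_j)$.

If $n\mu(O)\geq1/\tau$, cover each of $Q_i$, $Q_j$ by $Cr^d$ unit balls
centred in it. By \eqref{eq:pair} and the first claim of
Lemma~\ref{le:local},
\[
 \PP(E_i\cap E_j)\leq Cr^{2d}\bigl(e^{-T(u_i)}+e^{-T(u_j)}\bigr)
 \exp\{-\tfrac12\max(2\ell,\dist(u_i,u_j)-6r)\}.
\]
For fixed $i$, Lemma~\ref{le:count}(b) bounds the sum of the last factor
over all such $j$ by $Cr^Ce^{-\ell}+C\sum_{k\geq12r}k^Ce^{-k/4}$. This
decays faster than any power of $\tau$. Altogether,
\begin{equation}\label{eq:cov}
 \sum_{i<j}\cov(\Ind_{E_i},\Ind_{E_j})\leq C(\lambda+\lambda^2)/\tau .
\end{equation}

\emph{Conclusion.} Let $F$ be the union of some of the $E_i$. Both
$\Ind_F$ and $\sum\Ind_{E_i}-\Ind_F$, with the sum over the same indices,
are decreasing in $\Pi$. The Harris--FKG inequality \cite[Th.~20.4]{LP}
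gives $0\leq\cov(\Ind_F,\Ind_{E_j})\leq\sum\cov(\Ind_{E_i},\Ind_{E_j})$.
By induction, for every index set $I$,
\begin{equation}\label{eq:assoc}
 0\leq\PP\Bigl(\bigcap_{i\in I}E_i^c\Bigr)-\prod_{i\in I}(1-\PP(E_i))
 \leq\sum_{i,j\in I,\ i<j}\cov(\Ind_{E_i},\Ind_{E_j}).
\end{equation}
If $\lambda\leq\log\tau$, let $I$ contain all indices. Since
$\PP(E_i)\leq Cr^de^{-\tau}$, relations \eqref{eq:first}--\eqref{eq:assoc}
give the theorem with error $C\tau^{-1/8}(\log\tau)^3$.

If $\lambda>\log\tau$, include each index in $I$ independently with
probability $\theta=(\log\tau)/\lambda$ and average \eqref{eq:assoc}. Then
\[
 \Prob{U=\emptyset}\leq\exp\Bigl\{-\theta\sum_i\PP(E_i)\Bigr\}
 +C\theta^2\lambda^2/\tau\leq C\tau^{-1/2},
\]
while $e^{-\lambda}\leq1/\tau$.
\end{proof}

\section{De-Poissonisation}\label{sec:depois}

As in \cite{MM}, monotonicity allows us to pass to a sample of fixed size.
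Let $P_n$ be the convex hull of $n$ independent points with distribution
$\mu$, and keep the notation $g$, $\tau$, $\lambda$.

\begin{theorem}\label{th:binomial}
If (C) holds, then
\[
 \bigl|\Prob{h(P_n,u)\geq g(u)\text{ for all }u}-e^{-\lambda}\bigr|
 \leq C\tau^{-1/9},
\]
where $C$ depends only on $d$ and $\Gamma$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. The event says that the sample meets every
$H_u$, and it persists when points are added. By Chebyshev's inequality,
its probability lies, up to $O(n^{-1/3})$, between the corresponding
probabilities for the Poisson processes with parameters
$n_\pm=n\pm n^{2/3}$. Condition (C) does not involve $n$, so
Theorem~\ref{th:poisson} applies to both.

Replacing $n$ by $n_\pm$ multiplies the integrand of $\lambda$ by
$1+O(n^{-1/6})$ where $T(u)\leq n^{1/6}$. By \eqref{eq:total}, the other
directions contribute $O(1/n)$ for each of the three parameters. So
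$e^{-\lambda}$ changes by $O(n^{-1/6})$, which suffices because
$\tau\leq n$.
\end{proof}

\section{Log-concave distributions}\label{sec:logconcave}

\begin{proof}[Proof of Theorem~\ref{th:contain}]
For $g=h(L,\cdot)$ the function
$s(w)=\max_{(y,t)\in L}(t-\langle w,y\rangle)$ is convex. Thus (C) holds
with $\Gamma=1$, and Theorem~\ref{th:binomial} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gumbel}]
Take $H_u=H_u^v$. All these half-spaces have the same measure, so
Lemma~\ref{le:chart}(b) gives $s(w)=O(\|w\|^{3/2})$, and (C) holds with
$\psi=0$. The sample meets all of them exactly when $V_n\leq v$. Hence
\begin{equation}\label{eq:Vn}
 \Prob{V_n\leq v}=\exp\{-(nv)^{d-1}\Theta(v)e^{-nv}\}+O((nv)^{-1/9}).
\end{equation}
By \eqref{eq:change} and Lemma~\ref{le:chart} with $w=0$, for $v'/v$ close
to one,
\begin{equation}\label{eq:slow}
 \Theta(v')=\Theta(v)\bigl(1+O(|v'/v-1|^{1/2})\bigr).
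\end{equation}

We next show that $\Theta(v)\to\infty$ as $v\to0$, uniformly in $\mu$. For
each $u$, the measure $v^{1-d}z(H_{u'})\,du'$ gives mass at least $c$ to
$\{u':\mu(H_u\triangle H_{u'})\leq v/8\}$. So a maximal set of directions
whose half-spaces differ pairwise by more than $v/4$ in measure has at most
$C\Theta(v)$ elements. As the sphere is connected, $H_u$ and $H_{-u}$ are
joined by a chain of at most $C\Theta(v)$ half-spaces of the family in
which neighbours share measure at least $v/2$. By
Lemma~\ref{le:count}(a), the origin of the normal coordinates of $H_{-u}$
has norm at most $a=e^{C\Theta(v)}$ in those of $H_u$. Thus
$H_{-u}\supset\{t\leq-a\}$, and \eqref{eq:normal} yields
\[
 \frac{1-v}v\leq\int_{\{t\geq-a\}}p\leq Ce^{Ca}.
\]
Therefore $\Theta(v)\geq c\log\log(1/v)$ for $v\leq c$.

For large $n$, the continuous function $b^{d-1}\Theta(b/n)e^{-b}$ exceeds
one at $b=1$. It is at most $Cn^{d-1}e^{-b}$ by \eqref{eq:total}. So a root
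$b_n$ exists, and every root satisfies $b_n\leq C\log n$ and
$b_n\geq\log\Theta(b_n/n)\to\infty$, uniformly in $\mu$. Put
$v=(b_n+x)/n$ in \eqref{eq:Vn} and use \eqref{eq:slow}. This gives
convergence for each $x$, uniformly in $\mu$. Uniformity in $x$ follows
from monotonicity.
\end{proof}

\section{Uniform distributions in convex bodies}\label{sec:uniform}

From now on $\mu$ is uniform on $K$, and constants may also depend on the
inradius and the diameter of $K$. Choose $\eps_0$ so that
$v(u,\eps_0)\leq1/4$ for all $u$. Write $z(u,\eps)=z(H_{u,\eps})$ and
$A(u,\eps)=A(H_{u,\eps})=\partial v(u,\eps)/\partial\eps$.

\begin{lemma}\label{le:caps}
For $\eps\leq\eps_0$, the function $g=h(K,\cdot)-\eps$ satisfies (C) with
$\Gamma\leq C$. Moreover,
\[
 A(u,\eps)\asymp v(u,\eps)/\eps,\qquad z(u,\eps)\asymp(v(u,\eps)/\eps)^d .
\]
As $\eps'/\eps\to1$, the ratios $A(u,\eps')/A(u,\eps)$ and
$z(u,\eps')/z(u,\eps)$ tend to one uniformly in $u$ and $\eps$.
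\end{lemma}

\begin{proof}
Use the normal coordinates of $H_{u,\eps}$, and let $v=v(u,\eps)$. On $K$
the density $p$ is a constant $\asymp1$. Hence $J\asymp1/v$, the cap lies
in $B_C$, and $t_*=\max_Kt\asymp1$. We have $\|N(0)\|=t_*/\eps$, so
$A(u,\eps)=vt_*/\eps$, and \eqref{eq:change} gives the order of $z$. Since
$H_{u,\eps'}=H(0,t_*(1-\eps'/\eps))$, the last claim follows from
Lemma~\ref{le:chart}(c).

For the given $g$,
\[
 s(w)=\max_{(y,t)\in K}(t-\langle w,y\rangle)-\eps\|N(w)\| .
\]
The first term is convex. In the original coordinates the cap contains a
ball of radius $c\eps$, and $y$ is bounded on this ball. So the affine map
$w\mapsto\eps N(w)$ is $C$-Lipschitz. As $\eps\|N(0)\|\asymp1$, the second
term differs from an affine function by $O(\|w\|^2)$.
\end{proof}

The lemma implies that
\begin{equation}\label{eq:doubling}
 a^cv(u,\eps)\leq v(u,a\eps)\leq a^Cv(u,\eps),\qquad
 a\geq1,\ a\eps\leq\eps_0,
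\end{equation}
and that, with $T=nv(u,\eps)$, the integrand of $\lambda_n(\eps)$ satisfies
\begin{equation}\label{eq:integrand}
 n^{d-1}z(u,\eps)e^{-T}\asymp\frac{T^de^{-T}}{n\eps^d}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (i) follows from Theorem~\ref{th:binomial} and Lemma~\ref{le:caps}.

The upper bound for $\eps_n$ is immediate from \eqref{eq:root}. By
Alexandrov's theorem, $h(K,\cdot)$ is twice differentiable at almost every
$u$. For such $u$, with support point $x_u$, there is $C_u$ such that
$h(K,u+e)\leq\langle x_u,u+e\rangle+C_u\|e\|^2$ for all $e\perp u$. Every
point $x$ of the cap then satisfies
$\langle x-x_u,e\rangle\leq\eps+C_u\|e\|^2$, so the cap lies in a cylinder
of radius $2\sqrt{C_u\eps}$. Hence the left-hand side of \eqref{eq:root}
is at least $c\exp\{-Cn\eps^{(d+1)/2}\}$, with constants depending on $K$.
For large $n$ this exceeds $n\eps^d$ if $\eps$ is a small multiple of
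$(n^{-1}\log n)^{2/(d+1)}$, which gives the lower bound.

Write $\tau_n=\tau_n(\eps_n)$, with $n$ large. We first check that
$\tau_n\geq c$. In the normal coordinates of a cap of height $\eps_n$ and
least volume, Lemma~\ref{le:chart}(b) gives $s(w)\leq C\|w\|^{3/2}$. Then
(C) gives $|s(w)|\leq C\|w\|^{3/2}$. So $nv(u(w),\eps_n)\leq2\tau_n$ for
$\|w\|\leq c$. By \eqref{eq:change}, these directions have surface measure
$\asymp n\eps_n^d/\tau_n$. Now \eqref{eq:root} yields
$\tau_ne^{2\tau_n}\geq c$, as required.

Fix $a>1$. By \eqref{eq:doubling}, $T=nv(u,a\eps_n)$ satisfies
$T\geq a^c\tau_n$ and $T\geq nv(u,\eps_n)+(1-a^{-c})T$. From
\eqref{eq:integrand}, \eqref{eq:root} and (i),
\begin{equation}\label{eq:upper}
 \Prob{\rho_n>a\eps_n}\leq
 C\sup_{T\geq a^c\tau_n}T^de^{-(1-a^{-c})T}+C(a^c\tau_n)^{-1/9}.
\end{equation}
Next let $M=\tau_n(\eps_n/a)$. Again by \eqref{eq:integrand} and
\eqref{eq:root}, $\lambda_n(\eps_n/a)\geq cM^d$, so that
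\begin{equation}\label{eq:lower}
 \Prob{\rho_n\leq\eps_n/a}\leq CM^{-1/9}.
\end{equation}
The event $\rho_n\leq\eps_n/a^2$ requires a point in the smallest cap of
that height. Its probability is therefore at most
$\min(a^{-c}M,CM^{-1/9})$. This bound and \eqref{eq:upper} tend to zero as
$a\to\infty$, uniformly in $M>0$ and $\tau_n\geq c$. This proves (ii).

If $\tau_n\to\infty$, then $M\to\infty$ for each $a>1$ by
\eqref{eq:doubling}. So \eqref{eq:upper} and \eqref{eq:lower} give
$\rho_n/\eps_n\to1$ in probability, and the case $a=2$ gives the claim on
the error. Conversely, if $\rho_n/b_n\to1$, then $b_n/\eps_n$ is bounded by
(ii), and
\[
 (1-\tau_n(2b_n)/n)^n\leq\Prob{\rho_n>2b_n}\to0 .
\]
Hence $\tau_n(2b_n)\to\infty$, and $\tau_n\to\infty$ by
\eqref{eq:doubling}.
\end{proof}

\begin{proof}[Proof that (a) implies (b) in Theorem~\ref{th:types}]
Since $\rho_n/\eps_n\to1$ and $G$ is non-degenerate, $b_n\sim\eps_n$ and
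$a_n=o(b_n)$. By Theorem~\ref{th:main},
$\lambda_n(b_n+a_nx)\to-\log G(x)$ at each continuity point $x>x_0$.

Fix such a point $x$ and put $\eps=b_n+a_nx$. Let $m_n$ be the image of the
measure $n^{d-1}z(u,\eps)e^{-nv(u,\eps)}du$ under
$u\mapsto na_nA(u,\eps)$. For fixed $y>0$, Lemma~\ref{le:caps} gives
\[
 \lambda_n(\eps+a_ny)=(1+o(1))\int e^{-(1+o(1))\alpha y}\,m_n(d\alpha),
\]
with uniform error terms. The masses of $m_n$ are bounded, so a subsequence
converges weakly on $[0,\infty]$ to a measure $m$. Thus
$-\log G(x+y)=\int_{[0,\infty)}e^{-\alpha y}m(d\alpha)$ at continuity
points, and by right-continuity for all $y>0$. So $-\log G$ is completely
monotone on $(x,\infty)$. Let $x\downarrow x_0$.
\end{proof}

The limit is Gumbel when the smallest caps have volumes that behave like a
power of the height.

\begin{theorem}\label{th:power}
Let $\alpha>0$ and $0<\gamma<d$. Assume that, as $\eps\downarrow0$,
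\begin{enumerate}
\item[(a)] $\min_uv(u,\eps)\geq(\alpha-o(1))\eps^\gamma$;
\item[(b)] for each $\delta>0$, the surface measure of
$\{u:v(u,\eps)\leq(\alpha+\delta)\eps^\gamma\}$ stays bounded away from
zero;
\item[(c)] $\eps A(u,\eps)/v(u,\eps)\to\gamma$ uniformly over those $u$
with $v(u,\eps)\leq\frac32\alpha\eps^\gamma$.
\end{enumerate}
Then for large $n$ the equation $\lambda_n(b_n)=1$ has a root
$b_n\sim\bigl(\frac{(d-\gamma)\log n}{\gamma\alpha n}\bigr)^{1/\gamma}$,
and
\[
 \Prob{(d-\gamma)(\log n)(\rho_n/b_n-1)\leq x}\to\exp\{-e^{-x}\},
 \qquad x\in\R .
\]
\end{theorem}

\begin{proof}
If $\alpha n\eps^\gamma\sim\theta\log n$ with $\theta>0$, then (a), (b)
and \eqref{eq:integrand} give
$\lambda_n(\eps)=n^{d/\gamma-1-\theta+o(1)}$. Since $\lambda_n$ is
continuous, this yields $b_n$. Put $\eps=b_n(1+x/((d-\gamma)\log n))$ and
fix a small $\delta>0$. The same estimate shows that directions with
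$v(u,b_n)>(\alpha+\delta)b_n^\gamma$ contribute $o(1)$ to $\lambda_n(b_n)$
and to $\lambda_n(\eps)$. For the other directions, (c) and
Lemma~\ref{le:caps} give $z(u,\eps)\sim z(u,b_n)$ and
\[
 nv(u,\eps)-nv(u,b_n)=(1+O(\delta)+o(1))\,x .
\]
Hence $\lambda_n(\eps)\to e^{-x}$, and Theorem~\ref{th:main}(i) applies.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Spherically symmetric distributions}

If $\mu$ is spherically symmetric, changes of sign replace the indicator in
$Z$ by the factor $2^{1-d}$. The formula for the volume of a zonoid
\cite{Vit} then gives
\[
 z(H)=\omega_{d-1}\Bigl(\frac14\int_{\partial H}|\langle x,e\rangle|f(x)\,dx
 \Bigr)^{d-1},
\]
where $e$ is a unit vector parallel to $\partial H$. For the unit disk,
$\lambda_n(\eps)=n\eps(2-\eps)e^{-nv(u,\eps)}$. For a standard Gaussian
sample, Theorem~\ref{th:contain} approximates $\Prob{B_R\subset P_n}$ by
\[
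 \exp\Bigl\{-d\omega_d\omega_{d-1}
 \Bigl(\frac{ne^{-R^2/2}}{4\pi}\Bigr)^{d-1}e^{-n(1-\Phi(R))}\Bigr\},
\]
where $\Phi$ is the standard normal distribution function.

\subsection{Bodies of class $C^2$}

The Gumbel limit for smooth bodies is due to \cite{BHB,CY}. The following
derivation allows the curvature to vanish and assumes nothing about the set
where it is maximal.

Let $\partial K$ be of class $C^2$, with maximal Gauss curvature $\kappa$.
Let $\kappa(u)$ be the curvature at a boundary point with normal $u$, and
put
\[
 \gamma=\frac{d+1}2,\qquad
 \alpha=\frac{2^\gamma\omega_{d-1}}{(d+1)|K|\sqrt\kappa}.
\]
The second order expansion of $\partial K$ is uniform over the boundary.
Comparison with paraboloids shows that
$v(u,\eps)\sim\alpha\eps^\gamma\sqrt{\kappa/\kappa(u)}$ and
$\eps A/v\to\gamma$, uniformly where $\kappa(u)\geq\kappa/9$. It also
shows that $v(u,\eps)\geq2\alpha\eps^\gamma$ elsewhere, for small $\eps$.
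The Gauss map is open near a point of maximal curvature, so
Theorem~\ref{th:power} applies. Thus
$\frac12(d-1)(\log n)(\rho_n/b_n-1)$ has a Gumbel limit, with
\[
 b_n\sim\frac12\Bigl(\frac{(d-1)|K|\sqrt\kappa\,\log n}{\omega_{d-1}\,n}
 \Bigr)^{2/(d+1)} .
\]

\subsection{Cylinders and polytopes}

Let $K$ be the product of the $k$-dimensional unit ball and
$[-1,1]^{d-k}$, where $2\leq k<d$. Write $u=(u',u_{k+1},\dots,u_d)$ and
$\gamma=d-(k-1)/2$. For a uniform point $\xi$, the depth
$h(K,u)-\langle\xi,u\rangle$ is a sum of independent non-negative variables
with coefficients $\|u'\|,|u_{k+1}|,\dots,|u_d|$. The first has a density
equivalent to a multiple of $t^{(k-1)/2}$ at zero, and the others are
uniform. So, for a constant $c_{d,k}$,
\[
 v(u,\eps)\sim c_{d,k}\,\eps^\gamma\|u'\|^{-(k+1)/2}\prod_{j>k}|u_j|^{-1},
 \qquad \eps A/v\to\gamma,
\]
uniformly where all coefficients are bounded away from zero. By
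monotonicity in the coefficients, $v(u,\eps)/\eps^\gamma$ is large in the
remaining directions. Theorem~\ref{th:power} gives a Gumbel limit, with
$b_n$ of order $(n^{-1}\log n)^{2/(2d-k+1)}$.

For a polytope, $\min_uv(u,\eps)$ has order $\eps^d$. Then
$\tau_n(\eps_n)$ is bounded, and \eqref{eq:lln} fails.

\subsection{Balls with spikes}

We finally prove that (b) implies (a) in Theorem~\ref{th:types}. The body
will be the unit ball with a sequence of tiny spikes of different
sharpness. Put $\gamma=(2d+1)/3>(d+1)/2$.

\emph{The model spike.} In orthonormal coordinates let
$M_\kappa=\{(y,t):t\leq-\kappa\|y\|^{3/2}\}$. Lower its supporting
hyperplane with normal $(w,1)$ vertically by $\eps$, and write
$w=\eps^{1/3}\kappa^{2/3}\eta$. By scaling, the cap so obtained has volume
$\alpha\eps^\gamma\phi(\eta)$. Here $\phi$ is a fixed continuous function
with minimum $1$, and $\alpha$ is a constant multiple of
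$\kappa^{-2(d-1)/3}$. We call $\alpha$ the \emph{type}; it can take any
positive value. At the support point with slope $\eta$, the Hessian of
$\|y\|^{3/2}$ has order $1/\|\eta\|$, whence
$\phi(\eta)\geq c(1+\|\eta\|)^{(d-1)/2}$.

Consider $\nu$ points per unit volume in $M_\kappa$. By
\eqref{eq:change} and the same scaling, the integral $\lambda$ for this
family of caps equals $q(\alpha\nu\eps^\gamma)$, where
\[
 q(T)=T^{d-1}\int_{\R^{d-1}}e^{-T\phi(\eta)}\chi(\eta)\,d\eta
\]
and $\chi$ is a fixed continuous function with $0<\chi\leq C\phi^d$. Since
$\min\phi=1$,
\begin{equation}\label{eq:q}
 q'(T)/q(T)\to-1\quad\text{as }T\to\infty .
\end{equation}

\begin{lemma}\label{le:sequence}
If $G$ satisfies Theorem~\ref{th:types}(b), there are $\alpha_i>0$ and
$s_j\to\infty$ such that $s_j\min_{i\leq j+1}\alpha_i\to\infty$ and
\[
 \sum_{i\leq j}q(\alpha_i(s_j+x))\to-\log G(x)\in(0,\infty],
 \qquad x\neq x_0 .
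\]
\end{lemma}

\begin{proof}
By Bernstein's theorem and $G(\infty)=1$, we have
$-\log G(x)=\int_{(0,\infty)}e^{-\alpha x}m(d\alpha)$ for $x>x_0$.
Truncate and discretise $m$, and add the term $e^{-l(x-x_0)}$ at step $l$
if $x_0$ is finite. This gives finite sums
$\Lambda_l(x)=\sum_{\alpha\in I_l}m_{l,\alpha}e^{-\alpha x}$ with positive
coefficients and exponents that converge to $-\log G(x)$ for $x\neq x_0$.

Take $\sigma_1<\sigma_2<\cdots$. Let $f_l(s)$ be $0$ for $s\leq\sigma_l$,
$1$ for $s\geq\sigma_{l+1}$, and linear in between. For $s\geq\sigma_2$
put
\[
 \pi_l(s)=\frac{f_l(s)}{\sum_kf_k(s)},\qquad
 N_{l,\alpha}(s)=\Bigl\lfloor\frac{\pi_l(s)\,m_{l,\alpha}}{q(\alpha s)}
 \Bigr\rfloor .
\]
On $[\sigma_k,\sigma_{k+1}]$ only the indices $l\leq k$ occur, and
$\pi_l'/\pi_l\geq-1/(\sigma_{k+1}-\sigma_k)$. By \eqref{eq:q}, we can let
the $\sigma_k$ grow so fast that every $N_{l,\alpha}$ is non-decreasing and
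each interval $(\sigma_k,\sigma_{k+1})$, $k\geq2$, contains a jump of one
of them. We can also ensure that, for $s\geq\sigma_k$, $|x|\leq k$ and
$\alpha\in I_1\cup\dots\cup I_{k+1}$,
\[
 \alpha s\geq k,\qquad
 \Bigl|\frac{q(\alpha(s+x))}{q(\alpha s)e^{-\alpha x}}-1\Bigr|\leq\frac1k,
 \qquad\sum_{l\leq k}\sum_{\beta\in I_l}q(\beta(s+x))\leq\frac1k .
\]
For $s\in[\sigma_k,\sigma_{k+1}]$ it follows that
\begin{equation}\label{eq:cesaro}
 \sum_{l,\alpha}N_{l,\alpha}(s)\,q(\alpha(s+x))
 =(1+O(1/k))\sum_l\pi_l(s)\Lambda_l(x)+O(1/k).
\end{equation}
The last sum is a Ces\`aro mean, so it tends to $-\log G(x)$.

List the unit jumps of all $N_{l,\alpha}$ in order of time, counting the
initial values as jumps at $\sigma_2$. Let $s_j$ be the time of the $j$th
jump and $\alpha_j$ its value of $\alpha$. For large $j$, the sum in the
lemma differs from the left-hand side of \eqref{eq:cesaro} at $s=s_j$ by
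at most one term for each pair $(l,\alpha)$, hence by $O(1/k)$. If
$\sigma_k\leq s_j<\sigma_{k+1}$, then $\alpha_1,\dots,\alpha_{j+1}$ belong
to $I_1\cup\dots\cup I_{k+1}$, so $s_j\min_{i\leq j+1}\alpha_i\geq k$.
\end{proof}

\emph{The body.} Choose directions $e_i$ with disjoint neighbourhoods in
$\Sphere$, and let $\kappa_i$ correspond to the type $\alpha_i$. In
orthonormal coordinates with $e_i=(0,1)$ put
\[
 K_i=\{(y,t):1-h_i\leq t\leq1+h_i-\kappa_i\|y\|^{3/2}\},\qquad
 \Omega_i=\{u:h(K_i,u)>1\}.
\]
Take $h_i\leq1/2$ so small that $\|y\|^2\leq h_i/2$ on $K_i$. Then
$K_i\subset B_{1+2h_i}$, the part of $K_i$ with $t\leq1-h_i/2$ lies in
$B_1$, and $\Omega_i$ lies within $C\sqrt{h_i}$ of $e_i$. So we may assume
that the $\Omega_i$ are disjoint. Let $K$ be the closed convex hull of
$B_1$ and all the $K_i$. Its support function equals $h(K_i,\cdot)$ on
$\Omega_i$ and $1$ outside these sets. As $B_1\subset K\subset B_2$, the
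constants of Section~\ref{sec:uniform} depend only on $d$.

Put $\nu=n/|K|$ and $s=\nu\eps^\gamma$, and let $\lambda(\cdot)$ be the
measure with total mass $\lambda_n(\eps)$. Call spike $i$ \emph{active} if
$\eps\leq4h_i$.

If $u$ lies in no active $\Omega_i$, its cap contains a cap of $B_1$ of
height $\eps/2$. For $s\geq1$ this gives
$nv(u,\eps)\geq c\nu\eps^{(d+1)/2}\geq cn^c$. By \eqref{eq:total}, all
these directions together contribute $o(1)$ to $\lambda_n(\eps)$.

Now let spike $i$ be active and $u\in\Omega_i$. The support point of $K_i$
has $t>1-h_i/2$, so it is also the support point of the translated model
set. By scaling, the model cap of vertical depth $\eps$ has vertical extent
at most $Ch_i$. After a contraction towards the support point by a constant
factor, it lies in $K_i\cap H_{u,\eps}$. Parametrise $u$ by $\eta$ as
above, so that $du\leq(\eps^{1/3}\kappa_i^{2/3})^{d-1}d\eta$. Using
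\eqref{eq:integrand}, we obtain
\begin{equation}\label{eq:dominate}
 nv(u,\eps)\geq c\alpha_is\,\phi(\eta),\qquad
 \lambda(du)\leq\frac C{\alpha_is}\,e^{-c\alpha_is\phi(\eta)}\,d\eta .
\end{equation}

Near the tip of $K_i$ the body $K$ coincides with the translated model
set, because this set has a $C^1$ boundary and the two support functions
agree near $e_i$. So for bounded $\eta$ and small $\eps$ the cap of $K$ is
a model cap of vertical depth $\eps(1+o(1))$. By \eqref{eq:dominate} and
dominated convergence,
\begin{equation}\label{eq:one}
 \lambda(\Omega_i)-q(\alpha_is)\to0\quad\text{as }\eps\downarrow0 .
\end{equation}
The convergence is uniform for $s$ in compact subsets of $(0,\infty)$, and
uniform in the choice of the other spikes.

\emph{Choice of the heights.} Given $h_1,\dots,h_j$, use \eqref{eq:one} to
choose $\nu_j>\nu_{j-1}+1$, with $\nu_0=0$, as follows. Whenever
$\nu\geq\nu_j$ and $s\in[s_j/2,2s_j]$, the first $j$ spikes are active and
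\[
 \sum_{i\leq j}|\lambda(\Omega_i)-q(\alpha_is)|\leq1/j .
\]
Then choose an admissible $h_{j+1}<h_j$ with $4h_{j+1}<\nu_j^{-1/\gamma}$.

For the resulting body, define $j=j(n)$ by $\nu_j\leq\nu<\nu_{j+1}$. Fix
$x\neq x_0$ and define $\eps$ by $s=s_j+x$. For large $n$ we have
$\eps\geq\nu_{j+1}^{-1/\gamma}$, so no spike with $i\geq j+2$ is active.
If spike $j+1$ is active, it contributes $o(1)$ by \eqref{eq:dominate},
since $\alpha_{j+1}s_j\to\infty$. Lemma~\ref{le:sequence} now gives
$\lambda_n(\eps)\to-\log G(x)$, and \eqref{eq:dominate} gives
$\tau_n(\eps)\to\infty$. By Theorem~\ref{th:main}(i),
\[
 \Prob{\nu\rho_n^\gamma-s_j\leq x}\to G(x).
\]
Since $s_j\to\infty$, this means that $(\rho_n-b_n)/a_n$ converges in
distribution to $G$, where $b_n=(s_j/\nu)^{1/\gamma}$ and
$a_n=b_n/(\gamma s_j)$. In particular $\rho_n/b_n\to1$ in probability, so
$K$ satisfies \eqref{eq:lln}. This completes the proof of
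Theorem~\ref{th:types}.\qed

\end{document}
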